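\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\overset{\mathrm{p}}{\longrightarrow}}

\title[Successive shortest paths: a short proof]
{Successive shortest paths in randomly weighted\\ complete graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of $K_n$ independent $U(0,1)$ weights, and repeatedly remove
the edges of a cheapest path between two fixed vertices. Gerke, Mezei and
Sorkin proved that, with high probability, this can be done $n-1$ times and
the $k$th path costs $(1+o(1))(2k+\ln n)/n$, simultaneously for all $k$.
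We give a short, self-contained proof. For small $k$, a first-moment count
shows that the paths do not obstruct one another. For large $k$, a single
induction bounds the diameter of the remaining graph. The argument also gives
their result for exponential weights, and a version for every weight
distribution with density $1$ at $0$.
\end{abstract}

\maketitle

\section{Introduction}

Fix two vertices $s$ and $t$ of the complete graph $K_n$, and give the edges
i.i.d.\ random weights. The \emph{weight}, or \emph{cost}, of a subgraph is
the total weight of its edges. Let $P_1$ be a cheapest $s$--$t$ path. Remove
its edges, let $P_2$ be a cheapest $s$--$t$ path in what is left, and go on
for as long as $s$ and $t$ remain connected. Write $X_k$ for the cost of
$P_k$. There are at most $n-1$ paths, since each takes an edge at $s$.

For uniform or exponential weights, Janson~\cite{Janson} showed that
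$nX_1/\ln n\pto1$. Gerke, Mezei and Sorkin~\cite{GMS} found the asymptotics of
the entire sequence. The purpose of this paper is to give a simpler proof of
their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GMS}}]\label{Tmain}
Let the weights be uniform on $(0,1)$, and fix $\eps>0$. With probability
tending to $1$ as $n\to\infty$, the paths $P_1,\dots,P_{n-1}$ all exist and
\[
 1-\eps\le\frac{X_k}{2k/n+\ln n/n}\le1+\eps
 \qquad\text{for every }k=1,\dots,n-1 .
\]
\end{theorem}

We abbreviate ``with probability tending to $1$'' to w.h.p., and we assume
throughout that $n$ is sufficiently large.

\subsection{Intuition}
Apart from the single edge $st$, an $s$--$t$ path consists of two \emph{root
edges}, one at $s$ and one at $t$, and a \emph{middle} lying in $H=K_n-s-t$.
As long as the available middles all cost about the same, the root edges are
taken roughly in order of weight, and those of $P_k$ cost about $k/n$ each.
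So both bounds in Theorem~\ref{Tmain} come down to estimating distances in $H$
after the earlier middles have been deleted. We do this with two observations.

For small $k$, the relevant distances do not change at all. A cheapest path
between two typical vertices of $H$ costs about $\ln n/n$. If two such paths
with different ends met, then one of them together with the cheaper part of
the other would connect three typical vertices at cost at most about
$\frac32\ln n/n$. But connecting three typical vertices costs about
$2\ln n/n$.

For large $k$ we can afford to lose logarithmic factors. Ignore them for now,
and measure weights in units of $1/n$. To push one vertex to distance $x$ from
the bulk of $H$, one has to delete about $x$ edges of weight about $x$.
Accordingly, after deletions of total weight $B$, the $r$th most remote vertex
is at distance at most about $\sqrt{B/r}$. Now \emph{each vertex starts at
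most one middle and ends at most one}. The total weight $B$ of the first $k$
middles therefore satisfies
\[
 B\lesssim\sum_{r=1}^k\sqrt{B/r}\lesssim\sqrt{Bk}.
\]
Hence $B\lesssim k$, and all distances are at most about $\sqrt k$, which is
negligible beside $2k$. This reasoning needs no spare root edges, so it works
unchanged up to the last path.

\subsection{Context}
The proof in~\cite{GMS} is the only earlier one that we know. Its upper bound
comes from subgraphs designed to survive adversarial edge deletions. For
$k=o(\sqrt n)$ these consist of three levels of branching followed by
shortest-path trees. For larger $k$ there is a second construction, analysed
separately below and above $k=n-14\sqrt n$. The lower bound is then recovered
from estimates of the sums $X_1+\dots+X_k$. Here there are no subgraphs to
design, and the upper and lower bounds are proved together.

We keep two ideas from~\cite{GMS}. One is to allow arbitrary deletions within
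a weight budget, and to defeat them with edges that are expensive to delete
\cite[Section~5]{GMS}. The other is the exchange of root edges in
Lemma~\ref{Lexchange}, which is used for the exponential lower bound in
\cite[Section~8.7]{GMS}. Lemma~\ref{Ltrees} is also essentially known: part~(a)
follows Janson's calculation~\cite{Janson}, and part~(b) is a quantitative
form of the simplest cases of the Steiner tree lower bound of Bollob\'as,
Gamarnik, Riordan and Sudakov~\cite{BGRS}. The halving device in
Lemma~\ref{Lrobust} is borrowed from work on expanders; see Buci\'c and
Montgomery~\cite[Section~2]{BM}. Greedy routing of edge-disjoint paths in
unweighted expanders was studied by Kleinberg and Rubinfeld~\cite{KR}. What we
add are the two observations above, which become Lemmas~\ref{Ldisjoint}
and~\ref{Lbudget}.

All of these lemmas are proved below. The only outside tools used for
Theorem~\ref{Tmain} are the strong law of large numbers, a Chernoff bound, and
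textbook properties of exponential random variables.

\subsection{Edge weight distributions}
Our estimates of distances involve only edges of weight $o(1)$, so they apply
well beyond the uniform model.

\begin{theorem}\label{Tgeneral}
Let the weights be nonnegative, with a fixed distribution function $F$ such
that $F(x)/x\to1$ as $x\searrow0$. In $K_n$ with the edge $st$ removed, let
$X'_k$ be the cost of the $k$th successive path, with ties broken arbitrarily,
and let $W^s_{(k)}$ and $W^t_{(k)}$ be the $k$th smallest weights at $s$ and
at $t$. Then w.h.p.\ there are $n-2$ paths, and
\[
 \max_{k\le n-2}
 \left|\frac{X'_k}{W^s_{(k)}+W^t_{(k)}+\ln n/n}-1\right|\pto0 .
\]
\end{theorem}

With the edge $st$ set aside, this confirms a possibility raised in
\cite[Section~2.2]{GMS}. It also yields the second theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.2]{GMS}}]\label{Texp}
For exponential weights of mean $1$, the conclusion of Theorem~\ref{Tmain}
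holds with $2k/n$ replaced by $2\sum_{i=1}^k1/(n-i)$.
\end{theorem}

Theorem~\ref{Tmain} is proved in Sections~\ref{Sroot}--\ref{Slarge}, and the
other two theorems in Section~\ref{Sother}. We do not revisit the results
of~\cite{GMS} on expectations and minimum-cost flows.

\section{Open problems}

Our proof shows that w.h.p.\ $X'_k$ is within $O(\sqrt k\,\ln^2n/n)$ of
$W^s_{(k)}+W^t_{(k)}$ for all $k$, while the average cost of the first $k$
middles is only $O(\ln^2n/n)$. Can the factor $\sqrt k$ be replaced by a power
of $\ln n$?

The vertex-disjoint version of the problem is posed in~\cite{GMS}. The proof
of Lemma~\ref{Ldisjoint} shows that w.h.p.\ the first $\ln^5n$ paths are
already internally vertex-disjoint, so the two versions agree that far. When
do they first differ?

\section{Root edges}\label{Sroot}

This section reduces Theorem~\ref{Tmain} to a statement about distances
in $H$.

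\subsection{Notation}
From now on we multiply all weights by $n$. Thus each edge $e$ has weight
$w(e)$ uniform on $(0,n)$, and $P_k$ costs $nX_k$. Let $V$ be the vertex set
of $H=K_n-s-t$, let $N=|V|=n-2$, and let $d$ denote weighted distance in $H$.
Let $a_1\le\dots\le a_N$ be the weights of the edges from $s$ to $V$, and
$b_1\le\dots\le b_N$ those of the edges from $t$ to $V$.

We run the process without the edge $st$, which is restored in
Section~\ref{Sclaim}, and write $Y_1\le Y_2\le\cdots$ for the costs of the
resulting paths. The $k$th path consists of an edge $su_k$, a middle $Q_k$
from $u_k$ to $v_k$ (possibly a single vertex), and the edge $v_kt$. The
vertices $u_1,u_2,\dots$ are distinct, and so are $v_1,v_2,\dots$.

Suppose that $k\le N$ and that the first $k-1$ paths exist. Let $H_k$ be $H$
with the edges of $Q_1,\dots,Q_{k-1}$ deleted, and let $d_k$ be distance in
$H_k$. Call a pair $(u,v)\in V\times V$ \emph{free at step $k$} if
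$u\notin\{u_1,\dots,u_{k-1}\}$ and $v\notin\{v_1,\dots,v_{k-1}\}$. Then
\begin{equation}\label{greedy}
 Y_k=\min_{(u,v)\text{ free at step }k}\bigl(w(su)+d_k(u,v)+w(vt)\bigr),
 \qquad w(Q_k)=d_k(u_k,v_k),
\end{equation}
and the $k$th path exists exactly when this minimum is finite. Only $k-1$ root
edges have been used at each end, so
\begin{equation}\label{cheapfree}
 \text{some pair $(u,v)$ free at step $k$ has $w(su)\le a_k$ and
 $w(vt)\le b_k$.}
\end{equation}

\subsection{Root edges are used almost in order}
The next lemma is deterministic. It supplies both the upper and the lower
bound, in both ranges of $k$.

\begin{lemma}\label{Lexchange}
Suppose that the first $k$ paths exist and $Y_k\le\tau$, where $\tau=\infty$
is allowed. Suppose also that $\alpha\le d_i(u,v)\le\beta$ whenever $i\le k$,
the pair $(u,v)$ is free at step $i$, and $w(su),w(vt)\le\tau$. Then
\[
 \alpha-2(\beta-\alpha)\le Y_k-a_k-b_k\le\beta .
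\]
\end{lemma}

\begin{proof}
All root edges of the first $k$ paths weigh at most $\tau$, so
$a_k,b_k\le\tau$. The upper bound now follows from \eqref{greedy} and
\eqref{cheapfree}.

For the lower bound, choose $i\le k$ with $w(su_i)\ge a_k$. The pair
$(u_k,v_i)$ is free at step $i$, so
\[
 a_k+\alpha+w(v_it)\le Y_i\le w(su_k)+\beta+w(v_it).
\]
Thus $w(su_k)\ge a_k-(\beta-\alpha)$. Symmetrically,
$w(v_kt)\ge b_k-(\beta-\alpha)$. Add these two inequalities to
$w(Q_k)\ge\alpha$.
\end{proof}

\subsection{Edge order statistics}

\begin{lemma}\label{Lorder}
We have $\max_{k\le N}|a_k-k|/(k+\ln n)\pto0$, and likewise for $b_k$.
\end{lemma}

\begin{proof}
Let $Z_k$ be the $k$th partial sum of an infinite sequence of independent
exponential variables of mean $1$. By the usual representation of uniform
order statistics, $(a_k)_{k\le N}$ has the same law as
$(nZ_k/Z_{n-1})_{k\le N}$. Fix $\delta>0$. By the strong law, almost surely
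$n/Z_{n-1}\to1$ and there is a finite random $C$, not depending on $n$, with
$|Z_k-k|\le\delta k+C$ for all $k$. So almost surely, for all large $n$ and
all $k$, we have $|nZ_k/Z_{n-1}-k|\le2\delta k+2C\le2\delta(k+\ln n)$.
\end{proof}

\subsection{Main claim, and proof of Theorem~\ref{Tmain}}\label{Sclaim}

\begin{claim}\label{Cmain}
For each fixed $\eps\in(0,1/7)$, w.h.p.\ all $N$ paths exist and, for every
$k\le N$,
\begin{equation}\label{main}
 |Y_k-a_k-b_k-\ln n|\le5\eps(k+\ln n).
\end{equation}
\end{claim}

Put $K=\lceil\ln^5n\rceil$. We prove the claim for $k\le K$ in
Section~\ref{Ssmall} and for $k>K$ in Section~\ref{Slarge}.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
As $\eps$ is arbitrary, Claim~\ref{Cmain} and Lemma~\ref{Lorder} give
$\max_{k\le N}|Y_k/(2k+\ln n)-1|\pto0$. In particular, w.h.p.\
$Y_1<2\ln n<w(st)<n<Y_N$. The only $s$--$t$ path containing the edge $st$ is
that edge itself, so restoring it just inserts $w(st)$ into the sorted list
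$Y_1,\dots,Y_N$. Hence w.h.p.\ $P_1,\dots,P_{n-1}$ exist, and
\begin{equation}\label{insert}
 nX_1=Y_1,\qquad Y_{k-1}\le nX_k\le Y_k\quad(2\le k\le N),\qquad
 nX_{n-1}=Y_N .
\end{equation}
Changing $k$ by $1$ changes $2k+\ln n$ by a factor $1+O(1/\ln n)$, and the
theorem follows.
\end{proof}

\section{Bounds for small \texorpdfstring{$k$}{k}}\label{Ssmall}

Here we prove Claim~\ref{Cmain} for $k\le K$, by showing that the deletions do
not affect the distances that matter.

\subsection{Connecting two or three vertices}

\begin{lemma}\label{Ltrees}
Let $T\subseteq V$ be a fixed set of at most $\ln^6n$ vertices. Then w.h.p.:
\begin{enumerate}
\item[(a)] $d(u,v)\le(1+\eps)\ln n$ for all $u,v\in T$;
\item[(b)] for $j=2,3$, every connected subgraph of $H$ containing $j$
vertices of $T$ has weight greater than $(j-1)(1-\eps)\ln n$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(\ln^{18}n)$ pairs and triples in $T$, so it is enough to show
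that each one fails with probability $O(n^{-\eps/4})$.

(a) Let $u\ne v$. Replace each weight $w$ by $-N\ln(1-w/n)$, which is
exponential with mean $N$ and is at least $Nw/n$. The new distance $D$ from
$u$ to $v$ satisfies $D\ge Nd(u,v)/n$. Grow a ball around $u$ in the new
metric. While it contains $i$ vertices, $i(N-i)$ edges leave it. By
memorylessness, the next vertex is reached after an exponential increment of
mean
\[
 m_i=\frac{N}{i(N-i)}=\frac1i+\frac1{N-i}\le2 .
\]
The increments are independent of one another and of the order in which the
vertices are reached, and this order is uniformly random. So $D$ is the sum of
the first $J$ increments, where $J$ is independent of them and uniform on
$\{1,\dots,N-1\}$.

We have $\sum_im_i^2=O(1)$ and $\sum_{i\le J}m_i\le\ln N+\ln\frac N{N-J}+2$.
Since $(1-z)^{-1}\le e^{z+z^2}$ for $0\le z\le1/2$,
\[
 \E e^{D/4}=\E\prod_{i\le J}\Bigl(1-\frac{m_i}4\Bigr)^{-1}
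 =O(N^{1/4})\cdot\frac1{N-1}\sum_{h=1}^{N-1}\Bigl(\frac Nh\Bigr)^{1/4}
 =O(n^{1/4}).
\]
Markov's inequality gives $\Prob(d(u,v)>(1+\eps)\ln n)=O(n^{-\eps/4})$.

(b) A connected subgraph containing $j\le3$ given vertices contains a tree
made of $j$ paths, possibly with no edges, that run from these vertices to a
common centre and are otherwise disjoint. For such a tree with $\ell$ edges,
there are at most $(\ell+1)^2$ choices for the numbers of edges in the paths,
and at most $n^{\ell+1-j}$ choices for the other vertices. Its weight is at
most $y$ with probability at most $(y/n)^\ell/\ell!$, the volume of a simplex.
The expected number of such trees of weight at most $y$ is therefore at most
\[
 n^{1-j}\sum_{\ell\ge0}(\ell+1)^2\frac{y^\ell}{\ell!}
 =n^{1-j}(y^2+3y+1)e^y .
\]
For $y=(j-1)(1-\eps)\ln n$ this is $O(n^{-\eps}\ln^2n)$.
\end{proof}

\subsection{Cheap middles are disjoint}
Let
\[
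 T_s=\{u\in V:w(su)\le3K\},\qquad T_t=\{v\in V:w(vt)\le3K\},\qquad
 T=T_s\cup T_t .
\]
Then $\E|T|=O(K)$ and $\E|T_s\cap T_t|=O(K^2/n)$. By Markov's inequality and
Lemma~\ref{Lorder}, w.h.p.
\begin{equation}\label{terminals}
 |T|\le\ln^6n,\qquad T_s\cap T_t=\emptyset,\qquad a_K+b_K+2\ln n\le3K .
\end{equation}
The set $T$ is independent of the weights in $H$, so w.h.p.\ it also satisfies
(a) and (b) of Lemma~\ref{Ltrees}.

\begin{lemma}\label{Ldisjoint}
Assume \eqref{terminals}, (a) and (b). Then for every $k\le K$, the $k$th path
exists, $Y_k\le3K$, and $d_k(u,v)=d(u,v)$ for each pair
$(u,v)\in T_s\times T_t$ that is free at step $k$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $i<k$ we have $Y_i\le3K$, so
$(u_i,v_i)\in T_s\times T_t$, and hence
$w(Q_i)=d(u_i,v_i)\le(1+\eps)\ln n$.

Let $(u,v)\in T_s\times T_t$ be free at step $k$, and let $Q$ be a cheapest
$u$--$v$ path in $H$. Suppose that $Q$ shares a vertex $z$ with some $Q_i$,
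$i<k$. The four vertices $u,v,u_i,v_i$ are distinct, because $(u,v)$ is free
and $T_s\cap T_t=\emptyset$. Cut $Q$ at $z$ and add the cheaper piece to
$Q_i$. The result is connected, contains three vertices of $T$, and has weight
at most
\[
 \tfrac32(1+\eps)\ln n<2(1-\eps)\ln n,
\]
since $\eps<1/7$. This contradicts (b). So $Q$ lies in $H_k$, and
$d_k(u,v)=d(u,v)$.

By \eqref{terminals}, the pair given by \eqref{cheapfree} belongs to
$T_s\times T_t$. Thus the $k$th path exists, and
$Y_k\le a_k+b_k+(1+\eps)\ln n\le3K$.
\end{proof}

By Lemma~\ref{Ldisjoint}, together with (a) and the case $j=2$ of (b), we may
apply Lemma~\ref{Lexchange} with $\tau=3K$, $\alpha=(1-\eps)\ln n$ and
$\beta=(1+\eps)\ln n$. It gives $|Y_k-a_k-b_k-\ln n|\le5\eps\ln n$ for all
$k\le K$, which proves \eqref{main} in this range.

\section{Bounds for large \texorpdfstring{$k$}{k}}\label{Slarge}

We now bound the diameter of $H_k$ for every $k\le N$, and so finish the proof
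of Claim~\ref{Cmain}. Only the first lemma is probabilistic. Let
$L=\lceil\log_2n\rceil$.

\subsection{Cuts are expensive}

\begin{lemma}\label{Lcuts}
W.h.p.\ the following holds for all integers $x$ with $200L\le x\le n^{2/3}$
and all sets $\emptyset\ne S\subseteq S'\subseteq V$ with
$|S'|\le\min(2|S|,N/2)$. The edges of weight at most $x$ between $S$ and
$V\setminus S'$ have total weight greater than $|S|x^2/20$.
\end{lemma}

\begin{proof}
Fix $x$, $S$ and $S'$, and let $m=|S|$. The number $Z$ of edges between $S$
and $V\setminus S'$ with weight in $(x/2,x]$ is binomial, with mean
$\mu\ge m\cdot\frac N2\cdot\frac x{2n}\ge mx/5$. It suffices to have
$Z>mx/10$. By the Chernoff bound $\Prob(Z\le\mu/2)\le e^{-\mu/8}$
\cite[Theorem~2.1]{JLR}, this fails with probability at most
$e^{-mx/40}\le n^{-5m}$. Given $m$, there are at most $n$ choices for $x$, and
at most $n^m$ for each of $S$ and $S'\setminus S$. The total failure
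probability is at most $\sum_{m\ge1}n^{1-3m}=o(1)$.
\end{proof}

For the rest of this section, assume that the conclusion of Lemma~\ref{Lcuts}
holds.

\subsection{Few vertices become remote}
Given a spanning subgraph $H'$ of $H$, let $\rho(u)$ be the least radius for
which the closed ball about $u$ in $H'$ has more than $N/2$ vertices, or
$\infty$ if there is no such radius. Any two such balls meet, so
\begin{equation}\label{meet}
 d_{H'}(u,v)\le\rho(u)+\rho(v).
\end{equation}
List the values of $\rho$ in decreasing order as $\rho_1\ge\dots\ge\rho_N$.

\begin{lemma}\label{Lrobust}
If $H'$ is obtained from $H$ by deleting edges of total weight at most $B$,
where $B\le n^{5/4}$, then $\rho_r\le500L^2+20L\sqrt{B/r}$ for every $r\le N$.
\end{lemma}

\begin{proof}
Let $x=200L+\lceil9\sqrt{B/r}\,\rceil$, so that $x\le n^{2/3}$. It suffices to
show that every set $R$ of $r$ vertices contains a vertex $u$ with
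$\rho(u)\le2Lx$. Write $\Gamma_j(S)$ for the set of vertices within distance
$jx$ of $S$ in $H'$. First,
\begin{equation}\label{double}
 |\Gamma_1(S)|>\min(2|S|,N/2)\qquad\text{whenever }|S|\ge r/4 .
\end{equation}
Indeed, every edge of weight at most $x$ between $S$ and
$V\setminus\Gamma_1(S)$ has been deleted. If \eqref{double} failed, then by
Lemma~\ref{Lcuts} these edges would weigh more than $rx^2/80>B$.

Next we find sets $R=R_0\supseteq R_1\supseteq\dots\supseteq R_L$ with
\[
 |R_j|\le2^{L-j}\qquad\text{and}\qquad|\Gamma_j(R_j)|\ge r/4 .
\]
Both conditions hold for $j=0$. Given $R_j$ with $j<L$, apply \eqref{double}
to $\Gamma_j(R_j)$ to get $|\Gamma_{j+1}(R_j)|>r/2$. Split $R_j$ into two
parts of size at most $2^{L-j-1}$. One of the parts has at least $r/4$
vertices within distance $(j+1)x$ of it, and we take that part as $R_{j+1}$.

The set $R_L$ consists of a single vertex $u$, and
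$|\Gamma_L(\{u\})|\ge r/4$. Applying \eqref{double} another $L$ times gives
$|\Gamma_{2L}(\{u\})|>\min(2^L,N/2)=N/2$. Thus $\rho(u)\le2Lx$.
\end{proof}

\subsection{The middles stay within budget}

\begin{lemma}\label{Lbudget}
For every $k\le N$, the graph $H_k$ has diameter at most $5000L^2\sqrt k$, the
$k$th path exists, and $\sum_{i\le k}w(Q_i)\le10^4L^2k$.
\end{lemma}

\begin{proof}
We use induction on $k$. The first $k-1$ middles weigh at most
$B=10^4L^2k\le n^{5/4}$ in total. So Lemma~\ref{Lrobust}, applied to $H'=H_k$,
gives
\[
 \rho_r\le500L^2+2000L^2\sqrt{k/r}\le2500L^2\sqrt{k/r}
 \qquad(1\le r\le k).
\]
By \eqref{meet}, the diameter of $H_k$ is at most $2\rho_1\le5000L^2\sqrt k$.
In particular $H_k$ is connected, so the $k$th path exists.

For $i\le k$ we have $H_k\subseteq H_i$, and hence
\[
 w(Q_i)=d_i(u_i,v_i)\le d_k(u_i,v_i)\le\rho(u_i)+\rho(v_i).
\]
Since the $u_i$ are distinct and the $v_i$ are distinct,
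\[
 \sum_{i=1}^kw(Q_i)\le2\sum_{r=1}^k\rho_r
 \le5000L^2\sqrt k\,\sum_{r=1}^k\frac1{\sqrt r}\le10^4L^2k .\qedhere
\]
\end{proof}

We may now apply Lemma~\ref{Lexchange} with $\tau=\infty$, $\alpha=0$ and
$\beta=5000L^2\sqrt k$, to obtain
\[
 |Y_k-a_k-b_k|\le10^4L^2\sqrt k\qquad\text{for all }k\le N .
\]
For $k>K\ge\ln^5n$, both this error and $\ln n$ are $O(k/\sqrt{\ln n})$, so
\eqref{main} holds. This completes the proof of Claim~\ref{Cmain}, and with it
that of Theorem~\ref{Tmain}.

\section{Other models}\label{Sother}

We finish by deducing Theorems~\ref{Tgeneral} and~\ref{Texp}.

\subsection{General weights}

\begin{proof}[Proof of Theorem~\ref{Tgeneral}]
Let $g(y)=\inf\{x:F(x)\ge y\}$ for $0<y<1$. This function is nondecreasing,
and $g(y)/y\to1$ as $y\searrow0$. Generate the new scaled weights from the
uniform ones by setting $\tilde w=n\,g(w/n)$. Then $\tilde w/w=1+o(1)$,
uniformly over all edges for which either weight is at most $\sqrt n$.

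The proof of Claim~\ref{Cmain} used the distribution in three places.
Lemma~\ref{Ltrees} for $\tilde w$ follows from the same lemma for $w$ with
$\eps/2$ in place of $\eps$, since it concerns only edges of weight
$O(\ln n)$. For \eqref{terminals}, a root edge still has weight at most $3K$
with probability $O(K/n)$, and w.h.p.\ $a_K$ and $b_K$ change by factors
$1+o(1)$. In Lemma~\ref{Lcuts}, an edge has weight in $(x/2,x]$ with
probability $(1+o(1))x/(2n)$, uniformly for $x\le n^{2/3}$, so still
$\mu\ge mx/5$. Thus Claim~\ref{Cmain} holds for the new weights. Nothing in
its proof depends on how ties are broken.

Finally, there is a constant $c\in(0,1]$ with $g(y)\ge cy$ on $(0,1)$. By
Lemma~\ref{Lorder}, w.h.p.\ the new order statistics therefore satisfy
$a_k+b_k+\ln n\ge c(k+\ln n)/2$ for all $k$. Divide \eqref{main} by
$a_k+b_k+\ln n$, and recall that $\eps$ is arbitrary.
\end{proof}

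\subsection{Exponential model}
We use the H\'ajek--R\'enyi inequality~\cite{HR}: if $\eta_1,\dots,\eta_N$ are
independent, with means $0$ and variances $\sigma_1^2,\dots,\sigma_N^2$, and
if $0<c_1\le\dots\le c_N$, then for every $\delta>0$,
\[
 \Prob\Bigl(\max_{k\le N}\frac{|\eta_1+\dots+\eta_k|}{c_k}\ge\delta\Bigr)
 \le\frac1{\delta^2}\sum_{k=1}^N\frac{\sigma_k^2}{c_k^2}.
\]

\begin{proof}[Proof of Theorem~\ref{Texp}]
Return to unscaled weights, and put
\[
 c_k=2\sum_{i=1}^k\frac1{n-i}+\frac{\ln n}n,\qquad\sigma_k=\frac1{n-1-k}.
\]
With $W^s_{(0)}=0$, the spacings $W^s_{(k)}-W^s_{(k-1)}$, $k\le N$, are
independent exponential variables with means $\sigma_k$, and likewise at $t$.
We have $c_k\ge(2k+\ln n)/n$ for all $k$, and $c_k\ge(1-o(1))\ln n$ for
$k>n-\sqrt n$. Splitting the following sum at $n/2$ and at $n-\sqrt n$, we get
\[
 \sum_{k=1}^N\frac{\sigma_k^2}{c_k^2}
 =O\Bigl(\frac1{\ln n}\Bigr)+O\Bigl(\frac1{\sqrt n}\Bigr)
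  +O\Bigl(\frac1{\ln^2n}\Bigr)=o(1).
\]
This has two consequences. First, by the H\'ajek--R\'enyi inequality,
$\max_k|W^s_{(k)}-\E W^s_{(k)}|/c_k\pto0$, and likewise at $t$. Second,
$c_{k+1}/c_k=1+2\sigma_k/c_k\to1$ uniformly in $k$, so that
\[
 \E W^s_{(k)}+\E W^t_{(k)}+\frac{\ln n}n=c_{k+1}-\frac2{n-1}=(1+o(1))c_k .
\]
Theorem~\ref{Tgeneral} now gives $\max_{k\le N}|X'_k/c_k-1|\pto0$. As
$c_1\to0$ and $c_N\to\infty$, w.h.p.\ the weight of $st$ lies between $X'_1$
and $X'_N$. So \eqref{insert} holds with $Y_k=nX'_k$, and the theorem follows
because $c_{k+1}/c_k\to1$ uniformly.
\end{proof}

\end{document}
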